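# One-sided spectral rounding in one pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lau and Zhou proved that a fractional sum of rank-one matrices can be rounded to a zero-one sum that dominates it, while any non-negative linear cost is approximately preserved with high probability. We give a short, self-contained proof with better bounds. The algorithm visits each coordinate once and flips a coin whose bias is a ratio of determinants. The analysis consists of one lemma about a single coin flip, a telescoping product, and Markov's inequality.

## 1. Introduction

The main theorem of *A Spectral Approach to Network Design* is the following. Write $c_\infty=\max_i c_i$.

**Theorem 1 (Lau and Zhou [1, Theorem 1.8]).** *Let $v_1,\dots,v_m\in\mathbb R^n$ and $x\in[0,1]^m$ satisfy $\sum_i x_iv_iv_i^T=I_n$, and let $\varepsilon\in(0,\frac14)$. A polynomial-time randomized algorithm returns $z\in\{0,1\}^m$ such that $\sum_i z_iv_iv_i^T\succeq I_n$ with probability at least $1-e^{-\Omega(n)}$. Furthermore, for any $c\in\mathbb R^m_+$ and $\delta>0$:*

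- *$\langle c,z\rangle\le(1+6\varepsilon)\langle c,x\rangle+15nc_\infty/\varepsilon$ with probability at least $1-e^{-\Omega(n)}$;*
- *$\langle c,z\rangle\ge\langle c,x\rangle-\delta nc_\infty$ with probability at least $1-e^{-\Omega(\min\{\varepsilon\delta,\,\varepsilon\delta^2\}n)}$.*

The algorithm is not given $c$, and it may use each vector only once. There is no assumption on the lengths of the vectors.

### Previous proofs

The proof in [1] analyzes a randomized swapping process. It has four ingredients:

1. the regret bound for rank-two updates of Allen-Zhu, Li, Singh and Wang [2], which builds on [3];
2. Freedman's inequality, to show that the process terminates;
3. a new concentration inequality for "self-adjusting" processes, to control the costs;
4. a reduction from the exact spectral bound to an approximate one.

The follow-up paper [4] uses almost the same algorithm. To my knowledge, this is the only known route to the full theorem.

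Simpler arguments are known when vectors may be repeated and the only cost is their number. Lau, Wang and Zhou [5] give one by interlacing polynomials, and leave open whether their method extends to zero-one solutions. Yalamanchili and Bhaskara [6, Lemma 4.1] give a short potential argument, which also returns a multiset.

The recent algorithms for the Kadison–Singer problem [7, 8] do return zero-one solutions. However, their error depends on the lengths of the vectors, and they give no tail bounds for unknown costs.

### What is new

We prove the following stronger statement without any of the four ingredients above.

**Theorem 2.** *Let $v_1,\dots,v_m\in\mathbb R^n$, $x\in[0,1]^m$ and $\rho>1$. A randomized algorithm, using $O(mn^2)$ arithmetic operations and at most $m$ biased coin flips, returns $z\in\{0,1\}^m$ with the following properties for every $c\in[0,1]^m$ and $s\ge0$.*

*(a) Always, $\sum_i z_iv_iv_i^T\succeq\sum_i x_iv_iv_i^T$.*

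*(b) $\Pr\big[\langle c,z\rangle\le\langle c,x\rangle-s\big]\le\rho^{-s}$.*

*(c) $\Pr\big[\langle c,z\rangle\ge\rho^2\langle c,x\rangle+s\big]\le(1+\rho)^n\rho^{-s}$.*

**Theorem 2 implies Theorem 1.** The cost bounds are trivial for $c=0$, so assume $c\neq0$. Take $\rho=1+2\varepsilon$. Then $\rho^2\le1+5\varepsilon$ and $1+\rho\le5/2$. Bernoulli's inequality gives $\rho^{1/(4\varepsilon)}\ge3/2$, so $\rho^{1/\varepsilon}>5$. Apply (c) with $s=n/\varepsilon$ and (b) with $s=\delta n$ to the vector $c/c_\infty$:

$$
\Pr\Big[\langle c,z\rangle>(1+5\varepsilon)\langle c,x\rangle+\frac{nc_\infty}{\varepsilon}\Big]\le2^{-n},
\qquad
\Pr\big[\langle c,z\rangle<\langle c,x\rangle-\delta nc_\infty\big]\le5^{-\varepsilon\delta n}.
\tag{1}
$$

Together with (a), this proves Theorem 1. ∎

Thus the spectral bound never fails, the constant $15$ becomes $1$, and $\min\{\varepsilon\delta,\varepsilon\delta^2\}$ becomes $\varepsilon\delta$. Sections 2 and 3 contain the entire proof of Theorem 2.

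### The idea and its sources

We raise $x$ slightly to create spectral slack. We then reweight independent rounding by the determinant of the slack matrix. This gives a signed measure, which we sample one coordinate at a time, never taking a branch of negative weight. The new observation is that this truncation keeps the slack positive definite and turns likelihood ratios into supermartingales.

Several related ideas are known.

- Maintaining a positive definite slack comes from the barrier method of Batson, Spielman and Srivastava [9].
- Cohen, Musco and Pachocki [10] sample rows in one pass, with reweighting, using probabilities computed from such slacks.
- Reweighting a product measure by a non-negative determinant is the basis of proportional volume sampling [11] and regularized determinantal point processes [12].
- The fact that the determinant is affine under rank-one updates also drives the method of interlacing families [13].
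- Determinants that encode spectral constraints are used as probabilities in the graph-signing algorithm of [8].

## 2. The algorithm

If $x_i\in\{0,1\}$, set $z_i=x_i$ and discard the index $i$. Write the remaining vectors in a basis of their span, which can only decrease $n$. It suffices to prove Theorem 2 for this reduced instance. So assume that $0<x_i<1$ for all $i$ and that the $v_i$ span $\mathbb R^n$. (If $n=0$, all determinants below equal $1$.)

For $w\in[0,1]^m$, define the slack matrix and its determinant:

$$
M(w)=\sum_i(w_i-x_i)\,v_iv_i^T,\qquad D(w)=\det M(w).
$$

If $w'\ge w$ coordinatewise, then $M(w')\succeq M(w)$. Let $w^{i\to t}$ denote $w$ with its $i$-th coordinate replaced by $t$. When $M(w)\succ0$, put

$$
p_1(w,i)=w_i\,\frac{D(w^{i\to1})}{D(w)},\qquad
p_0(w,i)=(1-w_i)\,\frac{D(w^{i\to0})}{D(w)}.
$$

For $t\ge1$, let $x_i(t)$ be the probability whose odds are $t$ times the odds of $x_i$:

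$$
x_i(t)=\frac{t\,x_i}{1+(t-1)x_i}=x_i+\frac{(t-1)\,x_i(1-x_i)}{1+(t-1)x_i}.
\tag{2}
$$

Set $y_i=x_i(\rho)$. Then $x_i<y_i<1$ and $y_i\le\rho x_i$. Since the $v_i$ span $\mathbb R^n$, we have $M(y)\succ0$.

> **Algorithm.** Start with $w=y$. For $i=1,\dots,m$: let $z_i=1$ with probability $\min\{1,p_1(w,i)\}$ and $z_i=0$ otherwise, and replace $w_i$ by $z_i$. Output $z$.

## 3. Proof of Theorem 2

The three parts of the following lemma give the three parts of the theorem.

**Lemma 3 (one coin flip).** *Let $w\in[0,1]^m$ satisfy $M(w)\succ0$ and $0<w_i<1$. Let $b\in\{0,1\}$ equal $1$ with probability $\min\{1,p_1(w,i)\}$.*

*(i) Always, $p_b(w,i)>0$ and $M(w^{i\to b})\succ0$.*

*(ii) $\Pr[b=1]\ge w_i$.*

*(iii) If $w'\in[0,1]^m$ and $w'\ge w$, then $R=p_b(w',i)/p_b(w,i)$ satisfies $R\ge0$ and $\mathbb E R\le1$.*

*Proof.* Let $A=M(w^{i\to1})\succeq M(w)\succ0$, and let $r=1-v_i^TA^{-1}v_i\le1$. Since $M(w^{i\to t})=A-(1-t)v_iv_i^T$, the matrix $A^{-1/2}M(w^{i\to t})A^{-1/2}$ has eigenvalues $1,\dots,1$ and $t+(1-t)r$. Hence

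$$
D(w^{i\to t})=\big(t+(1-t)r\big)\det A,
$$

and $M(w^{i\to t})\succ0$ exactly when this number is positive. Dropping the arguments $(w,i)$, we get

$$
p_1=\frac{w_i}{w_i+(1-w_i)r},\qquad
p_0=\frac{(1-w_i)r}{w_i+(1-w_i)r}=1-p_1 .
\tag{3}
$$

The denominator is positive because $D(w)>0$.

(i) For $b=1$, we have $p_1>0$ and $A\succ0$. The outcome $b=0$ occurs only if $p_0>0$. In that case $r>0$, so $M(w^{i\to0})\succ0$.

(ii) Since $r\le1$, formula (3) gives $p_1\ge w_i$.

(iii) Use primes for the quantities defined by $w'$. Since $M(w')\succeq M(w)\succ0$, formula (3) holds for them too. From $A'\succeq A$ we get $r'\ge r$. From $M(w'^{\,i\to b})\succeq M(w^{i\to b})\succ0$ we get $R\ge0$.

If $r>0$, then $b$ has distribution $(p_0,p_1)$, so $\mathbb ER=p_0'+p_1'=1$.

If $r\le0$, then $b=1$ surely. Using first $r'\ge r$, and then $r\le0$ and $w_i'\ge w_i$,

$$
\frac1{p_1'}=1+r'\Big(\frac1{w_i'}-1\Big)\ \ge\ 1+r\Big(\frac1{w_i'}-1\Big)\ \ge\ 1+r\Big(\frac1{w_i}-1\Big)=\frac1{p_1}.
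$$

So $R=p_1'/p_1\le1$. ∎

### (a) The spectral bound

By Lemma 3(i), $M(w)\succ0$ throughout the run. So the algorithm is well defined, and $M(z)\succ0$.

### (b) The lower tail

Let $\mathbb E_i$ denote expectation conditioned on $z_1,\dots,z_{i-1}$. By Lemma 3(ii) and the weighted AM–GM inequality,

$$
\mathbb E_i\,\rho^{-z_i}\le1-y_i+\frac{y_i}\rho=\frac1{1-x_i+\rho x_i}\le\rho^{-x_i}.
$$

Since $u\mapsto u^{c_i}$ is concave, Jensen's inequality gives $\mathbb E_i\,\rho^{-c_iz_i}\le\rho^{-c_ix_i}$. Therefore $\mathbb E\,\rho^{\langle c,x\rangle-\langle c,z\rangle}\le1$, and Markov's inequality gives (b).

### (c) The upper tail

Put $y_i'=x_i(\rho^{1+c_i})\ge y_i$. For the analysis only, keep a second vector $w'$. It starts at $y'$, and at step $i$ its $i$-th coordinate is also replaced by $z_i$. Then $w'\ge w$ throughout, and both vectors end at $z$.

Let $R_i=p_{z_i}(w',i)/p_{z_i}(w,i)$, with $w$ and $w'$ taken just before step $i$. By Lemma 3(iii), $R_i\ge0$ and $\mathbb E_iR_i\le1$. Hence $\mathbb E\prod_iR_i\le1$.

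In this product the determinants telescope, and the two final factors $D(z)$ cancel:

$$
\prod_iR_i
=\frac{D(y)}{D(y')}\prod_i\Big(\frac{y_i'}{y_i}\Big)^{z_i}\Big(\frac{1-y_i'}{1-y_i}\Big)^{1-z_i}
=\frac{D(y)}{D(y')}\prod_i\frac{\rho^{c_iz_i}}{1+(\rho^{c_i}-1)y_i}.
$$

The second equality holds because the odds of $y_i'$ are $\rho^{c_i}$ times the odds of $y_i$. Taking expectations,

$$
\mathbb E\,\rho^{\langle c,z\rangle}\le\frac{D(y')}{D(y)}\,\prod_i\big(1+(\rho^{c_i}-1)y_i\big).
\tag{4}
$$

We bound the two factors on the right. By (2) and $\rho\le\rho^{1+c_i}\le\rho^2$,

$$
y_i'-x_i\le\frac{\rho^2-1}{\rho-1}\,(y_i-x_i)=(1+\rho)(y_i-x_i).
$$

So $M(y')\preceq(1+\rho)M(y)$, and $D(y')/D(y)\le(1+\rho)^n$.

Next, $\rho^{c_i}-1\le c_i\rho\ln\rho$ by the mean value theorem, and $y_i\le\rho x_i$. So

$$
1+(\rho^{c_i}-1)y_i\le\exp(\rho^2c_ix_i\ln\rho)=\rho^{\rho^2c_ix_i}.
$$

Thus (4) gives $\mathbb E\,\rho^{\langle c,z\rangle-\rho^2\langle c,x\rangle}\le(1+\rho)^n$, and Markov's inequality gives (c).

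### Running time

By the matrix determinant lemma,

$$
p_1(w,i)=w_i+w_i(1-w_i)\,v_i^TM(w)^{-1}v_i .
\tag{5}
$$

The initial reduction and the computation of $M(y)^{-1}$ take $O(mn^2)$ operations. Each step changes $M(w)$ by a matrix of rank at most one, so the Sherman–Morrison formula updates its inverse in $O(n^2)$ operations. For rational input and rational $\rho$, all numbers have polynomial bit length, because each $w_j$ is always one of $0$, $1$ and $y_j$.

This completes the proof of Theorem 2. ∎

## 4. Two consequences

This section is not needed for Theorem 1.

### Network design

The network design theorem of Lau and Zhou [1, Theorems 1.2 and 4.2] follows directly. Let $x\in[0,1]^E$ be a fractional solution on an $n$-vertex graph. Apply Theorem 2 with $\rho=1+2\varepsilon$ to the signed incidence vectors of the edges. Part (a) says that the Laplacians satisfy $L_z\succeq L_x$.

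Cut values $\mathbf 1_S^TL\mathbf 1_S$ and the eigenvalue $\lambda_2(L)$ are non-decreasing in $L$. Effective resistances $\sup_f\{2(f_u-f_v)-f^TLf\}$ are non-increasing in $L$. So $z$ always satisfies every connectivity, algebraic connectivity, effective resistance and spectral lower-bound constraint that $x$ satisfies. The objective, and each linear packing or covering constraint, obeys (1).

### A deterministic version for one known cost

**Corollary 4.** *Given also $c\in[0,1]^m$, a deterministic polynomial-time algorithm finds $z\in\{0,1\}^m$ satisfying (a) and*

$$
\langle c,z\rangle\le\rho\,\langle c,x\rangle+\frac{\rho}{\rho-1}\,n .
$$

*Proof.* Make the reduction of Section 2, and let $\Phi(w)=\sum_jc_j\,p_1(w,j)$. If $w_j\in\{0,1\}$, then $p_1(w,j)=w_j$. In particular, $\Phi(z)=\langle c,z\rangle$. Step $i$ of the randomized algorithm affects $p_1(w,j)$ as follows.

- For $j<i$, it does not change.
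- For $j=i$, it becomes $z_i$, whose mean is at most $p_1(w,i)$.
- For $j>i$, it is multiplied by the ratio $R$ of Lemma 3(iii) for $w'=w^{j\to1}$, and $\mathbb ER\le1$.

So one of the outcomes of positive probability does not increase $\Phi$. Choose such an outcome at each step. Then (a) holds by Lemma 3(i), and $\langle c,z\rangle\le\Phi(y)$.

By (2), $y_j(1-y_j)\le\frac\rho{\rho-1}(y_j-x_j)$. Hence, by (5),

$$
\Phi(y)\le\langle c,y\rangle+\frac\rho{\rho-1}\operatorname{tr}\big(M(y)^{-1}M(y)\big)\le\rho\,\langle c,x\rangle+\frac\rho{\rho-1}\,n. \qquad ∎
$$

When $\langle c,x\rangle>0$, the choice $\rho=1+\sqrt{n/\langle c,x\rangle}$ gives the bound $\big(\sqrt{\langle c,x\rangle}+\sqrt n\big)^2$.

For example, suppose $\sum_ix_i=k>n$. Apply Corollary 4 to $(1-\sqrt{n/k})^2x$ with $c=\mathbf 1$. It yields a set $S$ of at most $k$ distinct indices with

$$
\sum_{i\in S}v_iv_i^T\succeq\Big(1-\sqrt{n/k}\Big)^2\sum_ix_iv_iv_i^T .
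$$

This implies the rounding theorem of [2], which gives the factor $1-3\varepsilon$ for $k\ge5n/\varepsilon^2$. It also nearly matches the factor $\big(1-\sqrt{(n-1)/k}\big)^2$ that [5] obtains when repetitions are allowed.
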